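\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Construction of 1D anyon models that interpolate between bosons and fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-dimensional anyon models are constructed from a matrix-valued statistical interaction term, whose scalar case gives the models of Kundu and Girardeau. The path integral and the statistical transmutation are established for any number of identical particles, and the models that obey a Lieb--Thirring exclusion principle are characterized. A two-component family is found whose ground-state energy passes continuously from that of the ideal Bose gas to that of the ideal spin-$1/2$ Fermi gas. Its slope at the Bose end is obtained exactly.
\end{abstract}

\maketitle

Anyons are identical particles whose statistics lies between those of Bose and Fermi \cite{Lein,Wilc}. In two dimensions the statistical parameter is topological, and it also changes the energy of the ideal gas continuously. In one dimension (1D), where an exchange requires a collision, these two properties have been hard to combine. The Lieb--Liniger and Calogero gases interpolate between Bose and Fermi behavior, but they do so through a two-body force \cite{Poly}. The question has gained interest now that 1D anyonic phases are produced with cold atoms \cite{Kwan,Dhar}.

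The wave functions of Kundu's \cite{Kundu} and Girardeau's \cite{Gira} anyons acquire a factor $\pm e^{-i\kappa\epsilon(x_i-x_{i+1})}$ under an adjacent transposition, where $\epsilon$ is the sign function. Following Wu's path integral \cite{Wu}, Zhu and Wang \cite{Zhu} derived both models from the statistical term
\begin{equation}\label{old}
\frac{\hbar\kappa}{2}\frac{d}{dt}\Big[\sum_{i<j}\epsilon(x_i-x_j)+l(x_1,\dots,x_N)\Big],
\end{equation}
and suggested that other choices of $l$ might give further anyons. However, a total derivative is removed by a phase transformation. On a line, it cannot change the spectrum of the gas to which it is added.

Later work went beyond this in two directions. Harshman and Knapp \cite{HK} showed that excluding triple collisions replaces the permutation group by the twin, or traid, group \cite{Khov}, in which the Yang--Baxter relation is dropped. Its abelian representations form a discrete set, and Nagies et al.\ \cite{Nagies} realized them on a lattice. Continuous parameters occur in the non-abelian representations for three particles \cite{Nagies}, and in Ohya's flux models for nonidentical particles \cite{Ohya}. In the other direction, Wang and Hazzard \cite{WH} built ideal gases from involutive matrices that do satisfy the Yang--Baxter equation. We will see that their energies per particle take only a discrete set of values. We know of no earlier 1D gas of identical particles whose energy per particle has been shown to vary continuously with a purely statistical parameter.

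In this paper, we construct such a gas. We replace the number $\kappa$ in Eq.~(\ref{old}) by a matrix acting on the internal states of the pair, so that the term ceases to be a total derivative. This gives an $N$-body model for every unitary involution, with or without the Yang--Baxter equation. We determine which of these models obey an exclusion principle. We then exhibit a family, with parameter $0\le\theta\le\pi/4$, whose ground-state energy per particle at density $\bar\rho$ grows continuously from $0$ to the Fermi value $\pi^2\bar\rho^2/12$, and behaves as $\sqrt6\,\theta\bar\rho^2$ for small $\theta$. Our units are $\hbar=2m=1$.

Let each particle have $d$ internal states. Write $\mathcal V_N=(\mathbb C^d)^{\otimes N}$, and let $P$ interchange the two factors of $\mathcal V_2$. For a Hermitian matrix $K$ on $\mathcal V_2$, let $K_{ij}$ be its action on particles $i$ and $j$. We take
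\begin{equation}\label{Ls}
L_s=\frac12\sum_{i<j}K_{ij}\frac{d}{dt}\epsilon(x_i-x_j),\qquad U=e^{iK},\qquad PUP=U^{-1}.
\end{equation}
The weight $\chi(\omega)$ of a path $\omega$ is the time-ordered exponential of $i\int L_s\,dt$. It is given by a simple rule: whenever particle $i$ passes particle $j$ from left to right, multiply by $U_{ij}$. The last condition in Eq.~(\ref{Ls}) says that $U_{ji}=U_{ij}^{-1}$, so the rule does not depend on the labeling.

The rule also applies to continuous paths with infinitely many crossings, provided they stay in the set $X\subset\mathbb R^N$ where no three coordinates are equal. Indeed, the particles that coincide at a point of $X$ form disjoint pairs, and their matrices $U_{ij}$ commute. In a small neighborhood of that point the weight therefore depends only on the end points, and any path can be cut into finitely many such pieces. Thus $\chi$ is the parallel transport of a flat unitary connection on $X$.

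Let $V\ge0$ be a continuous, symmetric, scalar potential. The Legendre transformation gives
\begin{equation}\label{H}
H=\sum_k(p_k-A_k)^2+V,\qquad
A_k=\sum_{j>k}K_{kj}\delta(x_k-x_j)-\sum_{j<k}K_{jk}\delta(x_j-x_k),
\end{equation}
acting on Bose wave functions $\Phi$ with values in $\mathcal V_N$. The meaning of the $\delta$ functions is that $\Phi$ obeys the crossing rule,
\begin{equation}\label{jump}
\Phi|_{x_i=x_j+0}=U_{ij}\,\Phi|_{x_i=x_j-0},
\end{equation}
and that the energy is the integral of $|\nabla\Phi|^2+V|\Phi|^2$ away from the collisions.

To perform the statistical transmutation, let $\Psi$ be the restriction of $\Phi$ to the sector $W_N=\{x_1<\dots<x_N\}$. On the wall $x_i=x_{i+1}$, Bose symmetry gives the value $P_{i,i+1}\Psi$ on the other side. Hence Eq.~(\ref{jump}) becomes
\begin{equation}\label{bc}
R_i\Psi=\Psi\quad\text{on }x_i=x_{i+1},\qquad R=PU,
\end{equation}
where $R_i$ is $R$ acting on the factors $i,i+1$. The condition $PUP=U^{-1}$ is equivalent to $R^2=1$, so every unitary involution $R$ arises in this way. We call $\Psi\in H^1(W_N;\mathcal V_N)$ admissible if it satisfies Eq.~(\ref{bc}). Then $H$ is the self-adjoint operator of the closed form
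\begin{equation}\label{form}
q(\Psi)=\int_{W_N}\big(|\nabla\Psi|^2+V|\Psi|^2\big)
\end{equation}
on admissible functions. The gauge potential has disappeared, and no length scale has been introduced. Wall conditions of this kind can also be read as spin-dependent point interactions, whose integrable cases were studied in Ref.~\cite{AFK}.

The path integral of this model is
\begin{equation}\label{FK}
(e^{-\beta H}\Phi)(x)=\mathbb E_x\Big[e^{-\int_0^\beta V(\omega_t)dt}\,\chi(\omega)^{-1}\Phi(\omega_\beta)\Big],
\end{equation}
where $\omega$ is Brownian motion with generator $\Delta$. To see this, we use the covariant Feynman--Kac theorem \cite{Gun}. On any Riemannian manifold, it gives this formula for the Friedrichs realization of a covariant Laplacian plus $V\ge0$, with paths discarded when they leave the manifold. The complement of $X$ consists of finitely many subspaces of codimension two, which Brownian motion does not hit. Also, a function of finite energy can be approximated in the form norm by truncating its modulus, cutting it off at infinity, and applying a logarithmic cutoff near these subspaces. So $H$ is the Friedrichs realization on $X$, restricted to Bose functions, and Eq.~(\ref{FK}) follows.

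The known models are easy to locate. Adding a number $\kappa$ to $K$ adds the first term of Eq.~(\ref{old}). Up to the corresponding phase transformation, Kundu's ideal anyons are the case $d=1$, $R=1$, and Girardeau's are the case $d=1$, $R=-1$. In general, a small loop around a triple collision has a weight conjugate to $(R_1R_2)^{\pm3}$, and such loops generate all loops in $X$ up to conjugation. The weight therefore depends only on the initial and final orderings, as in Ref.~\cite{Zhu}, exactly when
\begin{equation}\label{YB}
R_1R_2R_1=R_2R_1R_2 .
\end{equation}
This is the case of Ref.~\cite{WH}. Otherwise the $R_i$ represent only the twin group.

Our interpolating family has $d=2$ and
\begin{equation}\label{family}
R=2\Pi-1,\qquad \Pi=|v\rangle\langle v|,\qquad
|v\rangle=\cos\theta\,|{\uparrow\uparrow}\rangle+\sin\theta\,|{\downarrow\downarrow}\rangle,\qquad 0\le\theta\le\frac\pi4 .
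\end{equation}
One may take for $K$ the projector onto the two symmetric states orthogonal to $v$, multiplied by $\pi$. At $\theta=0$, the sector with all spins up is the ideal spinless Bose gas. It contains a ground state, because replacing $\Psi$ by $|\Psi|\,|{\uparrow\cdots\uparrow}\rangle$ does not raise the energy. At $\theta=\pi/4$, applying $\sigma_y$ to every second factor turns $v$ into the singlet on every bond, and hence $R$ into $-P$. The model is then unitarily equivalent to the ideal spin-$1/2$ Fermi gas.

For two particles the spectrum does not depend on $\theta$, since the matrices $R$ are all unitarily equivalent. The parameter first appears for three particles. In the plane orthogonal to $(1,1,1)$, the sector $W_3$ is a wedge with polar coordinates $r>0$ and $0<\varphi<\pi/3$, where $\varphi=0$ is the wall $x_1=x_2$. The ranges of $\Pi_1$ and $\Pi_2$ have orthonormal bases $|v\,a\rangle$ and $|a\,v\rangle$, with $a={\uparrow},{\downarrow}$. Their overlap matrix is diagonal, with entries
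\begin{equation}
\cos\gamma_1=\cos^2\theta,\qquad \cos\gamma_2=\sin^2\theta .
\end{equation}
For $\theta>0$, the space $\mathcal V_3$ thus splits into two planes and a four-dimensional space on which $\Pi_1=\Pi_2=0$. In each plane the two ranges are lines at an angle $\gamma_a$.

We can now diagonalize $-\partial_\varphi^2$. In one of the planes, take the first axis along the range of $\Pi_1$. The conditions at $\varphi=0$ give eigenfunctions $(A\cos\mu\varphi,\,B\sin\mu\varphi)$, and those at $\varphi=\pi/3$ require $\tan^2(\mu\pi/3)=\tan^2\gamma_a$. Hence $\mu=3|\gamma_a/\pi+l|$ with $l\in\mathbb Z$. The remaining space has Dirichlet conditions and gives $\mu=3,6,\dots$. In particular, admissible functions satisfy
\begin{equation}\label{ang}
\int_0^{\pi/3}|\partial_\varphi\Psi|^2d\varphi\ge\nu^2\int_0^{\pi/3}|\Psi|^2d\varphi,\qquad
\nu=\frac{3\gamma_1}{\pi}=\frac{3\sqrt2}{\pi}\,\theta+O(\theta^3).
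\end{equation}
In the trap $V=\sum_kx_k^2$ the three-body levels are $3+2j+4k+2\mu$, with integers $j,k\ge0$. The lowest one, $3+2\nu$, moves from the Bose value $3$ to the Fermi value $5$.

We now turn to many particles. For $V=0$, let $E_N^D$ be the ground-state energy in $[0,1]$ with hard ends, and let $E_N$ be the one with free (Neumann) ends. In an interval of length $\ell$ both are divided by $\ell^2$. Let $\rho(x)=\sum_k\int\delta(x_k-x)|\Psi|^2$ be the density, and define
\begin{equation}\label{eC}
e=\lim_{N\to\infty}\frac{E_N^D}{N^3},\qquad
C=\inf\frac{\|\nabla\Psi\|^2}{\int\rho^3dx}.
\end{equation}
The infimum is over all $N$ and all normalized admissible $\Psi$ on the line. Thus $e\bar\rho^2$ is the energy per particle at density $\bar\rho$, and $C>0$ is the Lieb--Thirring form of the exclusion principle \cite{LT}. Finally, let $n_*$ be the supremum of those $n$ for which $R_1,\dots,R_{n-1}$ have a common nonzero fixed vector in $\mathcal V_n$. Our main results are the following.

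$(a)$ For every $R$ the limit $e$ exists, and $C\le e$. If $n_*<\infty$, both numbers are positive. If $n_*=\infty$, both vanish.

$(b)$ For the family (\ref{family}), the free energy is a nondecreasing concave function of $\lambda=-\ln\cos^2\theta$. This holds for every $N$ and every temperature, in a box with hard ends or in any trap $V$ in which the ideal Bose gas has a finite partition function. The function $e(\theta)$ is continuous and nondecreasing, with
\begin{equation}\label{ends}
e(0)=0,\qquad e(\pi/4)=\frac{\pi^2}{12},\qquad e(\theta)\ge\frac{\pi^2}{12}\,\frac{\lambda}{\ln2}.
\end{equation}

$(c)$ For the same family,
\begin{equation}\label{slope}
\lim_{\theta\to0}\frac{e(\theta)}{\theta}=\lim_{\theta\to0}\frac{C(\theta)}{\theta}=\sqrt6 .
\end{equation}

These statements separate the new models from the Yang--Baxter ones. If Eq.~(\ref{YB}) holds, the $R_i$ represent the permutation group, and $\Psi$ extends to a free wave function transforming in this representation. Occupation numbers $n_1,n_2,\dots$ are then possible exactly when every $\mathcal V_{n_k}$ contains a fixed vector, that is, when every $n_k\le n_*$. Filling the levels of the box gives $e=\pi^2/(3n_*^2)$, a discrete set of values. By $(b)$, our family takes every value in $[0,\pi^2/12]$, although it has $n_*=2$ for all $\theta>0$.

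We first prove $(a)$, using the local exclusion method of Lundholm and Solovej \cite{LS} (see Refs.~\cite{LSe,LQ} for planar anyons). The tensor product of two states in adjacent boxes with hard ends is admissible, since it vanishes on the wall between the two groups. So $E_N^D/N^2$, the energy in a box of length $N$, is subadditive. By Fekete's lemma the limit exists, and
\begin{equation}\label{inf}
e=\inf_N E_N^D/N^3 .
\end{equation}
A state in the unit box has $\int\rho^3\ge N^3$, which gives $C\le e$. If $n_*=\infty$, a fixed vector times $\prod_k\sin\pi x_k$ is admissible for every $N$. Then $E_N^D\le\pi^2N$, and $e=C=0$.

For the lower bound, fix $n$, put $x_0=0$ and $x_{N+1}=1$, and regard the coordinates $x_{j(n+1)}$ as separators. They enclose $J=\lfloor(N+1)/(n+1)\rfloor$ groups of $n$ particles, in intervals of lengths $\ell_j$ with $\sum_j\ell_j\le1$. When all other coordinates are frozen, $\Psi$ is admissible as a function of the $j$th group, so this group contributes at least $E_n/\ell_j^2$. Since $\sum_j\ell_j^{-2}\ge J^3$, we obtain
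\begin{equation}\label{super}
E_N\ge e_n\,(N-n)_+^3,\qquad e_n=\frac{E_n}{(n+1)^3}.
\end{equation}
The minimum $E_n$ is attained, and it vanishes only for a constant admissible function. Hence $e_n>0$ for $n>n_*$.

Now take a normalized state on the line and a number $M>n>n_*$. Cut the line at the points where $\int_{-\infty}^x\rho$ reaches $M,2M,\dots$. For each resulting interval $I$, let $T_I=\sum_k\int_{x_k\in I}|\partial_k\Psi|^2$. If $I$ is bounded, the number $N_I$ of particles in $I$ has mean $M$. Freezing the particles outside $I$, and using Eq.~(\ref{super}) and Jensen's inequality, gives
\begin{equation}\label{excl}
T_I\ge\frac{\langle E_{N_I}\rangle}{|I|^2}\ge\frac{e_n(M-n)^3}{|I|^2}.
\end{equation}
The symmetric extension of $|\Psi|$ lies in $H^1(\mathbb R^N)$, so the Cauchy--Schwarz inequality gives $\int_I|\rho'|\le2\sqrt{MT_I}$, as in Ref.~\cite{HO}. Consequently
\begin{equation}\label{sup}
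\sup_I\rho\le\frac{M}{|I|}+2\sqrt{MT_I},
\end{equation}
where the first term is absent if $I$ is unbounded. Insert Eqs.~(\ref{excl}) and (\ref{sup}) into $\int_I\rho^3\le M(\sup_I\rho)^2$ and sum over $I$. The result is
\begin{equation}\label{Cbound}
C\ge\Big[\Big(\frac{M}{M-n}\Big)^{3/2}e_n^{-1/2}+2M\Big]^{-2}>0,
\end{equation}
which completes the proof of $(a)$.

Equation~(\ref{inf}) also explains why the interpolation ends at fermions with spin. If $R\ne-1$, then $E_2^D=2\pi^2$, so $e\le\pi^2/4$. If $R=-1$, then $e=\pi^2/3$. No choice of $R$ comes close to Girardeau's anyons in energy without coinciding with them.

To prove $(b)$, we expand the partition function $Z_N=\mathrm{Tr}\,e^{-\beta H}$ in positive terms. Let $g_i=x_{i+1}-x_i$ and $Q_i=1-\Pi_i$, so that Eq.~(\ref{bc}) reads $Q_i\Psi=0$ at $g_i=0$. For admissible $\Psi$, Hardy's inequality in the variable $x_{i+1}$ gives
\begin{equation}\label{hardy}
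\int g_i^{-2}|Q_i\Psi|^2\le4\int|\partial_{i+1}\Psi|^2 .
\end{equation}
Conversely, an $H^1$ function for which the left side is finite satisfies the wall condition.

We may therefore drop the wall conditions and add instead the bounded potential $\sum_ib_iQ_i$, with $b_i=\eta\min(\Lambda,g_i^{-2})$. Call the resulting operator $H_{\eta,\Lambda}$. As $\Lambda\to\infty$, its form increases to a form with the same domain as $q$, lying between $q$ and $(1+4\eta)q$. Increasing closed forms converge in the strong resolvent sense \cite{Simon}, and here the resolvents are dominated by a compact one, so the eigenvalues converge. They are bounded below by those of $2^N$ copies of the ideal Bose gas. By dominated convergence,
\begin{equation}\label{Zlim}
Z_N=\lim_{\eta\to0}\lim_{\Lambda\to\infty}\mathrm{Tr}\,e^{-\beta H_{\eta,\Lambda}} .
\end{equation}

Write $H_{\eta,\Lambda}=H_0-\sum_ib_i\Pi_i$, where $H_0=-\Delta+V+\sum_ib_i$ is a scalar operator with Neumann conditions on the collision walls. The Dyson series converges in trace norm and gives
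\begin{equation}\label{dyson}
\mathrm{Tr}\,e^{-\beta H_{\eta,\Lambda}}=\sum_{s\ge0}\sum_{i_1,\dots,i_s}c_{i_1\dots i_s}\,\mathrm{tr}_{\mathcal V_N}(\Pi_{i_1}\cdots\Pi_{i_s}).
\end{equation}
Each coefficient is a time integral of the trace of a product of heat kernels of $H_0$ and functions $b_i$. It is nonnegative and independent of $\theta$.

The remaining trace is evaluated with loops, as for quantum spin chains \cite{AN}. Draw each $\Pi_i$ as a cup and a cap joining the sites $i$ and $i+1$, with periodic time. The form of $v$ forces the spin to be constant along each closed loop, and gives a factor $\cos\theta$ or $\sin\theta$ at each turn. A closed loop turns an even number $2k$ of times, so
\begin{equation}\label{loops}
\mathrm{tr}(\Pi_{i_1}\cdots\Pi_{i_s})=\prod_{\rm loops}z_k,\qquad z_k=\cos^{2k}\theta+\sin^{2k}\theta .
\end{equation}
Here $z_0=2$ and $z_1=1$. With $\tau=\tan\theta\in[0,1]$, we have for $k\ge2$
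\begin{equation}
\frac{d\ln z_k}{d\lambda}=-k\,\frac{1-\tau^{2k-2}}{1+\tau^{2k}} .
\end{equation}
This is nonpositive and increases with $\tau$, hence with $\lambda$. So each $z_k$ is nonincreasing and log-convex in $\lambda$. Both properties are preserved by products, positive sums and limits. Thus $-\beta^{-1}\ln Z_N$ is nondecreasing and concave in $\lambda$.

Letting $\beta\to\infty$ and then $N\to\infty$, we find the same two properties for $E_N^D$ and for $e$. The end values in Eq.~(\ref{ends}) are those of the two ideal gases identified above, and the inequality is the chord bound for a concave function. A nondecreasing concave function on $[0,\ln2]$ is continuous except possibly at $0$. Continuity there follows from $(c)$, whose proof does not use $(b)$.

For $(c)$ we need matching lower and upper bounds, in the spirit of Dyson's treatment of the dilute Bose gas \cite{Dyson}. Let $(r_j,\varphi_j)$, $1\le j\le n-2$, be the polar coordinates of the triple $x_j,x_{j+1},x_{j+2}$. We first show that, for fixed $n\ge3$,
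\begin{equation}\label{lower}
\liminf_{\theta\to0}\frac{E_n}{\nu}\ge\frac{\pi}{\sqrt3}\,n(n-1)(n-2).
\end{equation}
It is enough to consider a sequence on which $E_n/\nu$ is bounded. By Poincar\'e's inequality, the normalized ground states then differ from constant vectors by terms tending to zero in $H^1$. The squared lengths of these vectors tend to $n!$, the inverse volume of the simplex $0<x_1<\dots<x_n<1$.

The face $r_j=0$ of this simplex has Euclidean volume $\sqrt3/(n-2)!$. Choose a compact subset $S_j$ of its relative interior. For small $\delta$, the wedges $S_j\times\{r_j<\delta,\ 0<\varphi_j<\pi/3\}$ lie in the simplex and are disjoint. In almost every cross section, Eq.~(\ref{ang}) gives
\begin{align}
\iint\big(|\partial_r\Psi|^2+r^{-2}|\partial_\varphi\Psi|^2\big)\,r\,dr\,d\varphi
&\ge\iint\big(r|\partial_r\Psi|^2+\nu^2r^{-1}|\Psi|^2\big)\,dr\,d\varphi\nonumber\\
&\ge\nu\iint\partial_r|\Psi|^2\,dr\,d\varphi
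=\nu\int|\Psi(\delta,\varphi)|^2d\varphi .
\end{align}
There is no term from $r=0$, because $\iint r^{-1}|\Psi|^2dr\,d\varphi$ is finite. Integrate over $S_j$ and use the trace theorem on the surface $r_j=\delta$. This yields $\liminf E_n/\nu\ge(\pi/3)\,n!\sum_j|S_j|$. Letting the $S_j$ exhaust the $n-2$ faces proves Eq.~(\ref{lower}).

Since $\pi\nu/\sqrt3=(\sqrt6+o(1))\theta$, we may insert this into Eq.~(\ref{Cbound}). Taking $\theta\to0$, then $M\to\infty$, and then $n\to\infty$, we obtain
\begin{equation}\label{lowerC}
\liminf_{\theta\to0}C(\theta)/\theta\ge\sqrt6 .
\end{equation}

For the upper bound we need a trial state that satisfies all the wall conditions at once. Put $u_j=3\varphi_j/\pi$ for $1\le j\le n-2$, with $u_0=1$ and $u_{n-1}=0$, and let $h_i=u_{i-1}(1-u_i)$. Then $0\le h_i\le1$, and on the wall $g_i=0$ we have $h_i=1$ and $h_{i\pm1}=0$. Let $D$ run over the subsets of $\{1,\dots,n-1\}$ with no two consecutive elements. Let $|D\rangle$ have spins $\downarrow\downarrow$ at $i,i+1$ for each $i\in D$, and $\uparrow$ elsewhere. These vectors are orthonormal. On the unit simplex define
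\begin{equation}\label{trial}
\Psi=\sqrt{n!}\,F\sum_Dw_D|D\rangle,\qquad F=\prod_{j=1}^{n-2}r_j^{\,\nu},\qquad w_D=\prod_{i\in D}\tau h_i .
\end{equation}
At $g_i=0$, the sets containing $i\pm1$ drop out. The others pair up as $D$ and $D\cup\{i\}$, which produces the factor $|{\uparrow\uparrow}\rangle+\tau|{\downarrow\downarrow}\rangle\propto|v\rangle$ at the sites $i,i+1$. Thus Eq.~(\ref{bc}) holds.

Choose $n=\lceil\theta^{-2/3}\rceil$, and let $\langle\cdot\rangle$ now denote the uniform average over the simplex. We will use
\begin{equation}\label{geom}
r_j^2=\tfrac23\,(g_j^2+g_jg_{j+1}+g_{j+1}^2),\qquad
\frac{g_j+g_{j+1}}{\sqrt2}\le r_j\le1,\qquad
dg_j\,dg_{j+1}=\sqrt3\,r_j\,dr_j\,d\varphi_j .
\end{equation}
Any $l$ distinct gaps have the joint density $\frac{n!}{(n-l)!}(1-\sum g)^{n-l}$, which is at most $n^le^{-(n-l)\sum g}$. In particular, $\langle\ln r_j\rangle\ge-O(\ln n)$. By Jensen's inequality,
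\begin{equation}\label{norm}
\|\Psi\|^2\ge\langle F^2\rangle\ge e^{-O(\nu n\ln n)}=1-o(1).
\end{equation}

To estimate the gradient, put $\sigma=n\tau^2$, which tends to zero. We have $\sum_{D\ne\emptyset}w_D^2\le e^\sigma-1$. Also $|\nabla w_D|^2\le|D|\,\tau^{2|D|}\sum_{i\in D}|\nabla h_i|^2$, and summing over $D$ gives
\begin{equation}
\sum_D|\nabla w_D|^2\le(1+\sigma)e^\sigma\tau^2\sum_i|\nabla h_i|^2 .
\end{equation}
For $D\ne\emptyset$ we use $|\nabla(Fw_D)|^2\le(1+\sigma^{1/2})F^2|\nabla w_D|^2+(1+\sigma^{-1/2})w_D^2|\nabla F|^2$. It follows that
\begin{equation}\label{grad}
\|\nabla\Psi\|^2\le(1+o(1))\Big\langle|\nabla F|^2+\tau^2F^2\sum_i|\nabla h_i|^2\Big\rangle .
\end{equation}
Now $|\nabla r_j|=1$ and $|\nabla u_j|=3/(\pi r_j)$. Each $u_j$ occurs in two of the $h_i$, and $\nabla r_j\cdot\nabla r_k=0$ for $|j-k|\ge3$. Since $F\le r_j^\nu\le1$, the average in Eq.~(\ref{grad}) is at most
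\begin{equation}\label{split}
\Big(\nu^2+\frac{18\tau^2}{\pi^2}\Big)\sum_j\langle r_j^{2\nu-2}\rangle
+O(\theta^2)\sum_{0<k-j\le2}\Big\langle\frac1{r_jr_k}\Big\rangle .
\end{equation}

By Eq.~(\ref{geom}), the diagonal terms satisfy
\begin{equation}
\langle r_j^{2\nu-2}\rangle\le n^2\sqrt3\,\frac\pi3\int_0^1r^{2\nu-1}dr=\frac{\pi n^2}{2\sqrt3\,\nu}.
\end{equation}
Up to constant factors, $r_jr_{j+1}$ is at least $(g_jg_{j+1}g_{j+2})^{2/3}$, and $r_jr_{j+2}$ is at least $(g_jg_{j+1}g_{j+2}g_{j+3})^{1/2}$. The bound on the joint density then shows that each mixed average in Eq.~(\ref{split}) is $O(n^2)$. Finally, $18\tau^2/\pi^2=(1+o(1))\nu^2$. Together with Eq.~(\ref{norm}), this proves
\begin{equation}\label{upperN}
E_n\le(1+o(1))\frac{\pi\nu}{\sqrt3}\,n^3=(\sqrt6+o(1))\,\theta n^3,\qquad n=\lceil\theta^{-2/3}\rceil .
\end{equation}

It remains to pass from free ends to hard ends. We do this by a change of variables that preserves the ordering, and hence the wall conditions. Fix $0<a<1$, and set $L=1+4a/3$ and $f(y)=\min\{1,\,y/a,\,(L-y)/a\}$. Then $\xi(y)=\int_0^yf^2$ maps $[0,L]$ onto $[0,1]$. If $\Psi$ is now a normalized ground state with energy $E_n$, the function
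\begin{equation}
\tilde\Psi(y)=\prod_kf(y_k)\;\Psi(\xi(y_1),\dots,\xi(y_n))
\end{equation}
is normalized and satisfies Eq.~(\ref{bc}). Its derivatives are
\begin{equation}
\partial_k\tilde\Psi=\prod_{j\ne k}f(y_j)\,\big[f(y_k)^3\,\partial_k\Psi+f'(y_k)\Psi\big].
\end{equation}
Summed over $k$, the first term has squared norm at most $E_n$, because $f\le1$. The second has squared norm $\int f'(y)^2\rho(\xi(y))\,dy\le(2/a)\sup\rho$. As in Eq.~(\ref{sup}), $\sup\rho\le n+2\sqrt{nE_n}$. Boundedness of $\rho$ also makes $\tilde\Psi/f(y_k)$ square integrable, so $\tilde\Psi$ vanishes at both ends. We conclude that
\begin{equation}\label{ND}
\frac{\sqrt{E_n^D}}{L}\le\sqrt{E_n}+\Big[\frac2a\big(n+2\sqrt{nE_n}\big)\Big]^{1/2}.
\end{equation}

For our choice of $n$, the quantity $\theta n^3$ is of order $\theta^{-1}$, while $n+2\sqrt{nE_n}=O(\theta^{-5/6})$. Equations~(\ref{inf}), (\ref{upperN}) and (\ref{ND}) therefore give $\limsup e(\theta)/\theta\le\sqrt6\,(1+4a/3)^2$. Letting $a\to0$, and combining this with Eq.~(\ref{lowerC}) and $C\le e$, proves $(c)$.

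In conclusion, a matrix-valued statistical term gives a 1D anyon model, with a path integral and a statistical transmutation, for every unitary involution $R$. The models of Kundu and Girardeau are its scalar case, and the weights depend only on the permutation exactly when $R$ satisfies the Yang--Baxter equation. An exclusion principle holds exactly when sufficiently many particles have no common fixed internal state. Outside the Yang--Baxter class there is an ideal gas whose two-body spectrum is constant, but whose energy per particle passes continuously from the Bose value to the spin-$1/2$ Fermi value, with initial slope $\sqrt6$. By concavity, $e(\theta)$ increases strictly as long as it is below $\pi^2/12$. We have not shown that this value is reached only at $\theta=\pi/4$, and a closed form for $e(\theta)$ remains open.

\end{document}
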